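\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\h}{\bm{h}}
\newcommand{\m}{\bm{m}}
\newcommand{\F}{\bm{F}}
\newcommand{\ba}{{\bm{a}}}
\newcommand{\bal}{{\bm{\alpha}}}
\newcommand{\bbe}{{\bm{\beta}}}
\newcommand{\bga}{{\bm{\gamma}}}
\DeclareMathOperator*{\Avg}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
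\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Systems of bihomogeneous forms: a short proof]{A short proof of the asymptotic formula for systems of bihomogeneous forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochfilzer proved an asymptotic formula for the number of integer zeros, in boxes of unequal size, of $R$ forms of bidegree $(1,1)$ or $(2,1)$ in a number of variables linear in $R$. We give a short, self-contained proof. We compare an exponential sum only with its translates by a suitably spaced grid, which turns the real Diophantine inequalities of the earlier proof into equations. The same argument gives a linear bound for smooth complete intersections of every bidegree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The circle method counts the integer points of bounded height on a variety when there are many more variables than equations. For $R$ forms of equal degree, Birch's theorem~\cite{Birch} asks for a number of variables quadratic in $R$. Rydin Myerson made this dependence linear for quadratic and cubic forms~\cite{RM2,RM3}, and for generic systems of higher degree~\cite{RMd}. Schindler~\cite{Sch} carried Birch's method over to bihomogeneous forms, with applications to Manin's conjecture~\cite{SchManin}. Hochfilzer~\cite{Hoch} did the same for Rydin Myerson's method in bidegrees $(1,1)$ and $(2,1)$. Our purpose is to give a much simpler proof of Hochfilzer's theorems.

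Let $\F=(F_1,\dots,F_R)$ be forms with integer coefficients, homogeneous of degree $d_1\geq1$ in $\x=(x_1,\dots,x_{n_1})$ and of degree $d_2\geq1$ in $\y=(y_1,\dots,y_{n_2})$. Their zero locus $\VV(\F)\subset\PP^{n_1-1}\times\PP^{n_2-1}$ is a \emph{smooth complete intersection} if the Jacobian matrix of $\F$ has rank $R$ at each of its complex points. Fix boxes $\mathcal B_i\subset[-1,1]^{n_i}$ with sides of length at most $1$. For $P_1,P_2>1$ let
\[
N(P_1,P_2)=\#\{(\x,\y)\in\Z^{n_1+n_2}\cap(P_1\mathcal B_1\times P_2\mathcal B_2):\F(\x,\y)=\bm0\}.
\]
Throughout we write
\begin{gather*}
P_0=\min\{P_1,P_2\},\qquad b=\frac{\log P_1}{\log P_0},\qquad u=\frac{\log P_2}{\log P_0},\\
d=d_1+d_2,\qquad D=bd_1+ud_2\geq d,\qquad P=P_1^{d_1}P_2^{d_2}=P_0^D.
\end{gather*}
We say that \emph{the expected asymptotic formula holds} if
\begin{equation}\label{eq.asymp}
N(P_1,P_2)=P_1^{n_1-d_1R}P_2^{n_2-d_2R}\bigl(\sigma+O(P_0^{-\delta})\bigr)
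\end{equation}
for some $\delta>0$, where $\sigma$ is the product of the singular series and the singular integral, and if $\sigma>0$ whenever $\F$ has a non-singular $p$-adic zero for every prime $p$ and a non-singular real zero inside $\mathcal B_1\times\mathcal B_2$. As usual, the real zero is to be an interior point. The form $\x\cdot\y$ on $[0,1]^n\times[0,1]^n$ shows that a boundary point would not do.

Schindler~\cite{Sch} obtained~\eqref{eq.asymp} for complete intersections when the two loci on which $\partial\F/\partial\x$ and $\partial\F/\partial\y$ have rank less than $R$ both have codimension greater than
\[
2^{d-2}R\max\{(R+1)(d-1),\,D\}.
\]
The following two results have no term quadratic in $R$. For bilinear forms write $\bbe\cdot\F=\y^TA_\bbe\x$. Let $\sigma_\R^{(1)}$ and $\sigma_\R^{(2)}$ be the largest values of $\dim\ker A_\bbe$ and $\dim\ker A_\bbe^T$ for $\bbe\in\R^R\setminus\{\bm0\}$.

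\begin{theorem}[{\cite[Theorem 1.1]{Hoch}}]\label{thm.11}
Let $\F$ have bidegree $(1,1)$ and let $P_1\geq P_2$. The expected asymptotic formula holds in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $n_i-\sigma_\R^{(i)}>(2b+2)R$ for $i=1,2$.
\item $\VV(\F)$ is a smooth complete intersection, $\min\{n_1,n_2\}>(2b+2)R$ and $n_1+n_2>(4b+5)R$.
\end{enumerate}
\end{theorem}

In bidegree $(2,1)$ write $\bbe\cdot\F=\x^TH_\bbe(\y)\x$ with $H_\bbe(\y)$ symmetric, and set
\begin{align*}
s_\R^{(1)}&=1+\max_{\bbe}\dim\VV\bigl(\x^TH_\bbe(\bm e_1)\x,\dots,\x^TH_\bbe(\bm e_{n_2})\x\bigr),\\
s_\R^{(2)}&=1+\Bigl\lfloor\tfrac12\max_{\bbe}\dim\VV\bigl(H_\bbe(\y)\x\bigr)\Bigr\rfloor.
\end{align*}
Here $\bbe$ runs over $\R^R\setminus\{\bm0\}$ and the $\bm e_\ell$ are the standard basis vectors. The first variety lies in $\PP^{n_1-1}$ and the second in $\PP^{n_1-1}\times\PP^{n_2-1}$.

\begin{theorem}[{\cite[Theorem 1.2]{Hoch}}]\label{thm.21}
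Let $\F$ have bidegree $(2,1)$. The expected asymptotic formula holds in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $n_1-s_\R^{(1)}>(8b+4u)R$ and $\frac12(n_1+n_2)-s_\R^{(2)}>(8b+4u)R$.
\item $\VV(\F)$ is a smooth complete intersection, $n_1>(16b+8u+1)R$ and $n_2>(8b+4u+1)R$.
\end{enumerate}
\end{theorem}

In~\cite{Hoch} the variety is assumed to be a complete intersection in the cases (a) as well, which we do not need. We also use the hypotheses for rational $\bbe$ only. The conditional result for general bidegree, \cite[Theorem 2.1]{Hoch}, is recovered as Corollary~\ref{cor.aux}. A few more lines give an unconditional result, which as far as we know is new.

\begin{theorem}\label{thm.all}
Let $\VV(\F)$ be a smooth complete intersection of any bidegree $(d_1,d_2)$. The expected asymptotic formula holds if
\[
\min\{n_1,n_2\}-R+1>2^{d-1}R\max\{2d-2,\,D\}.
\]
\end{theorem}

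\subsection{The method}
Like~\cite{Hoch}, we use the fact that large values of an exponential sum repel each other. This idea goes back to Bentkus and G\"otze~\cite{BG} and M\"uller~\cite{Mul}, and was brought to systems of equations by Rydin Myerson~\cite{RM2}. If the sum is large at both $\bal$ and $\bal+\bbe$, then Weyl differencing produces many small integer vectors at which certain multilinear forms, depending linearly on $\bbe$, are close to integers.

In~\cite{RM2,RM3,Hoch} this is ruled out for all real $\bbe$ in an annulus. That requires a uniform count of the solutions to a system of inequalities with real coefficients. In bidegree $(2,1)$ this count is the hardest part of~\cite{Hoch}. It involves a dyadic decomposition by singular values, derivatives of minors, compactness arguments, and the main technical lemmas of~\cite{RM3}.

Our observation is that a grid of $\bbe$ is enough. Take $\bbe=\lambda\ba$, where $\ba\neq\bm0$ is an integer vector of moderate size and $\lambda$ is twice the permitted distance from an integer. The values of the multilinear forms then lie in $\lambda\Z\cap[-\frac12,\frac12]$, so they are close to an integer only when they vanish. What remains is to count integer points on a variety, and for this the trivial bound suffices. The set on which the sum is large therefore has disjoint translates along the grid, and so has small measure. This is Lemma~\ref{lem.mean}. The resulting mean value estimate controls the minor arcs, and it also gives the convergence of the singular series and integral with no separate analysis.

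The other steps adapt known arguments, and we prove them in full. Lemma~\ref{lem.lattice}(iii) is a form of Davenport's shrinking lemma~\cite{Dav} for matrices that need not be symmetric, as in~\cite{Sch}. Its proof uses an orthogonality argument of Bernert~\cite{Ber}. Lemma~\ref{lem.sup} follows Dietmann~\cite{Die} and Schindler~\cite{SchWeyl}, and the sorting of vectors by rank in Section~\ref{sec.21} goes back to Davenport~\cite{Dav}. Kim and Yeon~\cite{KY} also derive the minor arc bound and both convergence statements from one moment estimate. They prove theirs by homogeneous dynamics, and reach $4R+1$ variables for smooth intersections of $R$ quadrics. Finally, Yeon~\cite{Yeon} reports work of Rydin Myerson on a $p$-adic form of repulsion for forms of differing degrees. We have not seen that work, and it may overlap with ours.

\subsection*{Conventions}
Boxes and cubes have edges parallel to the axes. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the distance in this norm to the nearest integer vector, and $e(t)=e^{2\pi it}$. The symbols $\Avg$ and $\Pr$ denote an average and a proportion over the integer vectors in the range indicated. Dimensions are taken over $\C$, with $\dim\emptyset=-1$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. We regard $b$ and $u$ as fixed. Implied constants and $\delta$ may depend on $\F$, $D$ and the data in Theorem~\ref{thm.tech}, and implied constants also on $\varepsilon$.

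\section{Multilinear forms}

For $\bbe\in\R^R$, differentiate $\bbe\cdot\F$ with respect to $\x$ in the directions $\x^{(1)},\dots,\x^{(d_1)}$ and with respect to $\y$ in the directions $\y^{(1)},\dots,\y^{(d_2)}$. The result is a $d$-linear form $\Gamma_\bbe$, symmetric in the $\x^{(i)}$ and in the $\y^{(j)}$. It is linear in $\bbe$ and has integer coefficients when $\bbe\in\Z^R$. Collect the $d-2$ arguments other than $\x^{(d_1)}$ and $\y^{(d_2)}$ into one vector $\h$, and define the $n_1\times n_2$ matrix $M_\bbe(\h)$ by
\[
\Gamma_\bbe=(\x^{(d_1)})^TM_\bbe(\h)\,\y^{(d_2)}.
\]
In bidegree $(1,1)$ there is no $\h$ and $M_\bbe=A_\bbe^T$. In bidegree $(2,1)$ we have $M_\bbe(\h)\y=2H_\bbe(\y)\h$. For $\ba\in\Z^R$ put
\[
\nu_\ba(X,Y,E)=\Pr_{|\h|\leq X,\ |\y|\leq Y}\bigl(|M_\ba(\h)\y|<E\bigr)+\Pr_{|\h|\leq X,\ |\x|\leq Y}\bigl(|M_\ba(\h)^T\x|<E\bigr).
\]
All our results come from the next theorem, which is proved in Sections~\ref{sec.aux} and~\ref{sec.circle}.

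\begin{theorem}\label{thm.tech}
Let $0<\xi\leq1$ and $\omega\geq0$, put $\eta=1+(d-2)\xi$, and let
\begin{equation}\label{eq.C}
\CC>R\max\{D,\,2\eta-\omega\}.
\end{equation}
Suppose that, uniformly for $B\geq1$ and $\ba\in\Z^R\setminus\{\bm0\}$,
\begin{equation}\label{eq.hyp}
\nu_\ba(B^\xi,B,B^\omega)\ll B^{-2^{d-1}\CC}.
\end{equation}
Then the expected asymptotic formula holds.
\end{theorem}

For Theorems~\ref{thm.11}--\ref{thm.all} we take $\omega=0$, so that~\eqref{eq.hyp} concerns the \emph{equations} $M_\ba(\h)\y=\bm0$ and $M_\ba(\h)^T\x=\bm0$. The parameter $\omega$ is there only to recover Hochfilzer's conditional theorem. To state it, let $\|\bbe\cdot\F\|_\infty$ be the largest absolute value of a coefficient of $\Gamma_\bbe/(d_1!\,d_2!)$. Let $N_1^{\mathrm{aux}}(\bbe;B)$ count the integer vectors $(\h,\y)$ with
\[
|\h|,|\y|<B,\qquad |M_\bbe(\h)\y|<\|\bbe\cdot\F\|_\infty B^{d-2},
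\]
and define $N_2^{\mathrm{aux}}(\bbe;B)$ in the same way from $M_\bbe(\h)^T\x$.

\begin{corollary}[{\cite[Theorem 2.1]{Hoch}}]\label{cor.aux}
Let the $F_i$ be linearly independent, as they are for a complete intersection, and let $\CC>DR$. Suppose that
\[
N_i^{\mathrm{aux}}(\bbe;B)\ll B^{d_1n_1+d_2n_2-n_i-2^{d-1}\CC}\qquad(i=1,2)
\]
uniformly for $\bbe\neq\bm0$ and $B\geq1$. Then the expected asymptotic formula holds.
\end{corollary}

\begin{proof}
Take $\xi=1$ and $\omega=d-2$, so that $2\eta-\omega=d\leq D$. For $\ba\in\Z^R\setminus\{\bm0\}$ we have $\|\ba\cdot\F\|_\infty\geq1/(d_1!\,d_2!)$. Hence the vectors that contribute to the $i$-th term of $\nu_\ba(B,B,B^{d-2})$ are counted by $N_i^{\mathrm{aux}}(\ba;2\,d_1!\,d_2!\,B)$. They have $d_1n_1+d_2n_2-n_i$ coordinates, and~\eqref{eq.hyp} follows.
\end{proof}

\section{Geometric preliminaries}

We need only the trivial bound for integer points on a variety.

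\begin{lemma}\label{lem.count}
Let $W\subset\C^n$ be the zero set of some polynomials of degree at most $r$. For $X\geq1$ we have $\Pr_{|\z|\leq X}(\z\in W)\ll_{n,r}X^{-\codim W}$.
\end{lemma}

\begin{proof}
By B\'ezout's theorem the degrees of the components of $W$ have sum $O_{n,r}(1)$. An irreducible variety of dimension $k$ and degree $\Delta$ has at most $\Delta(2X+1)^k$ integer points with $|\z|\leq X$. This follows by induction on $k$, on fixing the value of a coordinate that is not constant on the variety.
\end{proof}

For $\ba\in\Z^R\setminus\{\bm0\}$ define
\[
Z_\ba=\{(\x,\y)\in\C^{n_1+n_2}:\y\neq\bm0,\ \nabla_{\x}(\ba\cdot\F)(\x,\y)=\bm0\}.
\]
The next lemma takes the place of the upper bound for $s_\R^{(2)}$ in~\cite[Section 7]{Hoch}.

\begin{lemma}\label{lem.smooth}
If $\VV(\F)$ is a smooth complete intersection, then $\codim Z_\ba\geq n_1-R+1$.
\end{lemma}

\begin{proof}
Write $f=\ba\cdot\F$ and suppose, as we may, that $a_R\neq0$. Let $Z$ be a component of $Z_\ba$, and let $W$ be the closure of its projection to $\C^{n_2}$. By Euler's identity $f$ vanishes on $Z$. Hence $df=\nabla_{\y}f\cdot d\y$ vanishes on the tangent spaces of $Z$. By generic smoothness~\cite[III.10.5]{Har}, the tangent space at a general point $(\x,\y)$ of $Z$ maps onto $T_{\y}W$, so that $\nabla_{\y}f(\x,\y)$ annihilates $T_{\y}W$. By continuity this last statement holds for all $(\x,\y)\in Z$ with $\y$ a smooth point of $W$.

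Fix such a $\y$ in the image of $Z$. The fibre of $Z$ over $\y$ is a closed cone in $\C^{n_1}$ of dimension at least $\dim Z-\dim W$. On it the conditions
\[
\nabla_{\y}f=\bm0,\qquad F_1=\dots=F_{R-1}=0
\]
amount to $(n_2-\dim W)+(R-1)$ homogeneous equations in $\x$. A solution $\x\neq\bm0$ would give a singular point of $\VV(\F)$. So the number of equations is at least the dimension of the fibre, which gives $\dim Z\leq n_2+R-1$.
\end{proof}

\section{The auxiliary inequality}\label{sec.aux}

For a real $m\times n$ matrix $L$ and $U,V\geq1$ put
\[
\varphi(L;V,U)=\Pr_{|\y|\leq V}\bigl(\|L\y\|\leq1/U\bigr).
\]

\begin{lemma}\label{lem.lattice}
The following hold, with constants depending only on $m$ and $n$.
\begin{enumerate}[\rm(i)]
\item For every $\bga\in\R^m$,
\[
\Avg_{|\y|\leq V}\prod_{i=1}^m\bigl(1+U\|(L\y+\bga)_i\|\bigr)^{-1}\ll(\log2U)^m\,\varphi(L;V,U).
\]
\item $\varphi(L;V,U)\asymp\varphi(L^T;U,V)$.
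\item If $1\leq Y\leq\min\{U,V\}$, then
\[
\varphi(L;V,U)\ll\varphi(L;Y,UV/Y)+\varphi(L^T;Y,UV/Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the lattice
\[
\Lambda=\bigl\{\bigl(\y/V,\ U(L\y-\bm k)\bigr):\y\in\Z^n,\ \bm k\in\Z^m\bigr\},
\]
and let $\Lambda(t)=\{\w\in\Lambda:|\w|\leq t\}$. Then
\begin{equation}\label{eq.lat}
\#\Lambda(t)\asymp(tV)^n\varphi(L;tV,U/t)\qquad(1/V\leq t\leq1).
\end{equation}
Taking differences shows that
\begin{equation}\label{eq.cube}
\text{a cube of side $t$ contains at most $\#\Lambda(t)$ points of $\Lambda$.}
\end{equation}

(i) For each $\y$ choose $\bm k$ with $|L\y+\bga-\bm k|\leq\frac12$, and let $\bm j\in\Z^m$ be the coordinatewise integer part of $U(L\y+\bga-\bm k)$. Then $|\bm j|\leq U+1$, and the product is $\ll\prod_i(1+|j_i|)^{-1}$. The value of $\bm j$ confines the lattice point to a cube of side $2$. By~\eqref{eq.cube}, each $\bm j$ therefore arises from $O(\#\Lambda(1))$ vectors $\y$. Now sum over $\bm j$ and use~\eqref{eq.lat}.

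(ii) By~\eqref{eq.cube} we have $\sum_{\w\in\Lambda}e^{-\pi\w\cdot\w}\asymp\#\Lambda(1)$. Poisson summation in $\x$ thus gives
\[
\frac1{U^mV^n}\sum_{\x\in\Z^m}\sum_{\y\in\Z^n}e^{-\pi(\x\cdot\x/U^2+\y\cdot\y/V^2)}e(\x^TL\y)=\frac1{V^n}\sum_{\w\in\Lambda}e^{-\pi\w\cdot\w}\asymp\varphi(L;V,U).
\]
The left side does not change when $(L,V,U)$ is replaced by $(L^T,U,V)$.

(iii) Let $\Lambda'$ be the lattice belonging to $(L^T,U,V)$, with points $(\x/U,\,V(L^T\x-\bm l))$. For $(\w_1,\w_2)\in\Lambda$ and $(\w_1',\w_2')\in\Lambda'$ we have
\[
\w_1\cdot\w_2'-\w_2\cdot\w_1'=\bm k\cdot\x-\bm l\cdot\y\in\Z.
\]
Put $\tau=1/(m+n)$. On $\Lambda(\tau)\times\Lambda'(\tau)$ this non-degenerate pairing has absolute value less than $1$, so it vanishes there. Hence $\Lambda(\tau)$ spans a space of dimension at most $n$, or $\Lambda'(\tau)$ spans one of dimension at most $m$. By (ii) and symmetry we may assume the former. Then $\Lambda(\tau)$ is covered by $O(t^{-n})$ cubes of side $t=Y/V$. Two applications of~\eqref{eq.cube} give
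\[
\#\Lambda(1)\ll\#\Lambda(\tau)\ll t^{-n}\#\Lambda(t).
\]
By~\eqref{eq.lat} this says that $\varphi(L;V,U)\ll\varphi(L;Y,UV/Y)$.
\end{proof}

For a real polynomial $f(\x,\y)$ let
\[
T(f)=P_1^{-n_1}P_2^{-n_2}\sup_{\mathcal C}\Bigl|\sum_{(\x,\y)\in\mathcal C}e(f(\x,\y))\Bigr|,
\]
where $\mathcal C$ runs over the boxes in $P_1\mathcal B_1\times P_2\mathcal B_2$ and the sum is over integer points.

\begin{lemma}\label{lem.weyl}
Let $1\leq X,Y\leq P_0$ and $K=X^{d-2}Y$. If $f-\bbe\cdot\F$ has total degree less than $d$, then
\[
P^{-\varepsilon}\,T(f)^{2^{d-2}}\ll\Pr_{\substack{|\h|\leq X\\|\y|\leq Y}}\Bigl(\|M_\bbe(\h)\y\|\leq\frac KP\Bigr)+\Pr_{\substack{|\h|\leq X\\|\x|\leq Y}}\Bigl(\|M_\bbe(\h)^T\x\|\leq\frac KP\Bigr).
\]
\end{lemma}

\begin{proof}
Cauchy's inequality gives $T(f)^2\ll\Avg_{|\z|\leq P_1}T\bigl(f(\x+\z,\y)-f(\x,\y)\bigr)$, and likewise in $\y$. We difference $d_1-1$ times in $\x$ and $d_2-1$ times in $\y$, and let $\h$ denote the shifts. The phase becomes $\x^TM_\bbe(\h)\y$ plus a polynomial of total degree at most $1$ in $(\x,\y)$. The sum over $\x$ is now a product of geometric series, so Lemma~\ref{lem.lattice}(i) yields
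\begin{equation}\label{eq.diff}
T(f)^{2^{d-2}}\ll P^\varepsilon\Avg_{\h}\varphi\bigl(M_\bbe(\h);P_2,P_1\bigr).
\end{equation}

Call the arguments of $\Gamma_\bbe$ in order $\z_1,\dots,\z_d$. For $U_1,\dots,U_d\geq1$, consider the integer tuples $(\z_j)_{j\neq k}$ with $|\z_j|\leq U_j$. Let $\Phi_k(U_1,\dots,U_d)$ be the proportion of them for which every coefficient of the linear form $\z_k\mapsto\Gamma_\bbe$ is within $1/U_k$ of an integer. Fixing all arguments except $\z_j$ and $\z_k$ leaves a bilinear form $\z_k^TL\z_j$. Then $\Phi_k$ and $\Phi_j$ are the averages of $\varphi(L;U_j,U_k)$ and $\varphi(L^T;U_k,U_j)$ over the fixed arguments. By Lemma~\ref{lem.lattice}(ii) all the $\Phi_k$ have the same order of magnitude, so we drop the index. For $1\leq U\leq\min\{U_j,U_k\}$, Lemma~\ref{lem.lattice}(iii) gives
\begin{equation}\label{eq.move}
\Phi(U_j,U_k)\ll\Phi(U,U_jU_k/U)+\Phi(U_jU_k/U,U),
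\end{equation}
where only the $j$-th and $k$-th entries are shown. If $\Gamma_\bbe$ is symmetric in $\z_j$ and $\z_k$, then the two terms on the right have the same order.

The average in~\eqref{eq.diff} is $\Phi(P_1,\dots,P_1;P_2,\dots,P_2)$. Using the symmetric case of~\eqref{eq.move} $d-2$ times with $U=X$, we see that it is
\[
\ll\Phi\bigl(X,\dots,X,P_1^{d_1}X^{1-d_1};\,X,\dots,X,P_2^{d_2}X^{1-d_2}\bigr).
\]
Finally apply~\eqref{eq.move} with $U=Y$ to the entries $d_1$ and $d$. They become $(Y,P/K)$ or $(P/K,Y)$, which gives the two terms in the statement.
\end{proof}

We work with the normalised exponential sum
\[
S(\bal)=P_1^{-n_1}P_2^{-n_2}\sum_{(\x,\y)\in P_1\mathcal B_1\times P_2\mathcal B_2}e\bigl(\bal\cdot\F(\x,\y)\bigr),
\]
which is $O(1)$. From here to the end of Section~\ref{sec.circle} we assume the hypotheses of Theorem~\ref{thm.tech}. In Lemma~\ref{lem.weyl}, each coordinate of $M_\bbe(\h)\y$ or $M_\bbe(\h)^T\x$ has the form $\m\cdot\bbe$. Here $\m\in\Z^R$ does not depend on $\bbe$, and $|\m|\leq CK$ for a constant $C=C(\F)\geq1$, which we now fix.

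\begin{proposition}\label{prop.aux}
Let $1\leq B\leq P_0$ and $K=B^\eta$. Suppose that $\bbe\in\R^R$ and $\ba\in\Z^R\setminus\{\bm0\}$ are such that, for all $\m\in\Z^R$,
\begin{equation}\label{eq.star}
|\m|\leq CK\ \text{ and }\ \|\m\cdot\bbe\|\leq K/P\quad\Longrightarrow\quad|\m\cdot\ba|<B^\omega.
\end{equation}
Then for every $\bal\in\R^R$ we have
\[
|S(\bbe)|+|S(\bal)S(\bal+\bbe)|\ll P^\varepsilon B^{-2\CC}.
\]
\end{proposition}

\begin{proof}
Take $X=B^\xi$ and $Y=B$ in Lemma~\ref{lem.weyl}. By~\eqref{eq.star} the right side is at most $\nu_\ba(B^\xi,B,B^\omega)$. Hence~\eqref{eq.hyp} gives $T(f)\ll P^\varepsilon B^{-2\CC}$ whenever $f-\bbe\cdot\F$ has degree less than $d$. This bounds $S(\bbe)$. For the product, write $\z=(\x,\y)$ and expand:
\[
\bigl|S(\bal+\bbe)\overline{S(\bal)}\bigr|\ll\Avg_{\w}T\bigl(\bbe\cdot\F(\z)+\bal\cdot(\F(\z)-\F(\z+\w))\bigr),
\]
where $\w=(\w_1,\w_2)$ with $|\w_i|\leq P_i$. The term containing $\bal$ has degree less than $d$ in $\z$, so the same bound applies.
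\end{proof}

\section{The circle method}\label{sec.circle}

Let $\T=\R^R/\Z^R$. By orthogonality,
\begin{equation}\label{eq.orth}
\frac{N(P_1,P_2)}{P_1^{n_1-d_1R}P_2^{n_2-d_2R}}=P^R\int_\T S(\bal)\,d\bal.
\end{equation}
For $Q\geq1$ the major arcs $\mathfrak M(Q)\subset\T$ consist of the points $\ba/q+\bga/P$ with $\ba\in\Z^R$, $1\leq q\leq Q$ and $|\bga|\leq Q$. The minor arcs are $\mathfrak m(Q)=\T\setminus\mathfrak M(Q)$.

\subsection{The minor arcs}
We apply Proposition~\ref{prop.aux} twice. The first application is the key step of the paper.

\begin{lemma}\label{lem.mean}
There is a constant $\kappa\in(0,1)$ such that $\int_\T|S(\bal)|^\kappa\,d\bal\ll P^{-R+\varepsilon}$.
\end{lemma}

\begin{proof}
Put $\theta=R\max\{D,2\eta-\omega\}/\CC$, so that $\theta<1$ by~\eqref{eq.C}. Fix $\varepsilon$ and a large constant $C_1$, and let
\[
\mathcal D(B)=\{\bal\in\T:|S(\bal)|>C_1P^\varepsilon B^{-\CC}\}.
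\]
This set is empty for $0<B\leq1$. We claim that for all $B\geq1$,
\begin{equation}\label{eq.level}
\meas\mathcal D(B)\ll B^{\theta\CC}P^{-R}.
\end{equation}
If $B>P_0$ this is trivial, because then $B^{\theta\CC}\geq P_0^{DR}=P^R$. Otherwise put
\[
K=B^\eta,\qquad\lambda=\frac{2K}{B^\omega P},\qquad G=\frac1{2RCK\lambda}.
\]
Let $\ba\in\Z^R$ with $0<|\ba|\leq G$, and let $\bbe=\lambda\ba$. If $|\m|\leq CK$ then $|\m\cdot\bbe|\leq\frac12$, and so
\[
\|\m\cdot\bbe\|=\lambda\,|\m\cdot\ba|.
\]
This is at most $K/P$ only if $|\m\cdot\ba|\leq B^\omega/2$. Thus~\eqref{eq.star} holds. By Proposition~\ref{prop.aux}, two points $\bal$ and $\bal+\lambda\ba$ cannot both lie in $\mathcal D(B)$.

It follows that the translates $\mathcal D(B)+\lambda\ba$ with $\ba\in\Z^R\cap[0,G]^R$ are pairwise disjoint in $\T$. There are at least $G^R$ of them, whence
\[
\meas\mathcal D(B)\leq G^{-R}\ll B^{(2\eta-\omega)R}P^{-R}.
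\]
This proves~\eqref{eq.level}. For any fixed $\kappa\in(\theta,1)$ we deduce that
\begin{align*}
\int_\T|S(\bal)|^\kappa\,d\bal&=(C_1P^\varepsilon)^\kappa\int_0^1\kappa t^{\kappa-1}\meas\mathcal D(t^{-1/\CC})\,dt\\
&\ll P^{-R+\varepsilon}\int_0^1t^{\kappa-\theta-1}\,dt\ll P^{-R+\varepsilon}.\qedhere
\end{align*}
\end{proof}

Since $\kappa<1$, any pointwise power saving is now enough.

\begin{lemma}\label{lem.sup}
If $1\leq Q\leq P_0$ and $\bal\in\mathfrak m(Q)$, then $S(\bal)\ll P^\varepsilon Q^{-1}$.
\end{lemma}

\begin{proof}
Define $B$ and $K=B^\eta$ by $C_2K^R=Q$, where $C_2$ is a large constant. If $B<1$ then $Q\ll1$ and there is nothing to prove. So we may assume that $1\leq B\leq P_0$. Consider the vectors $\m\in\Z^R$ with $|\m|\leq CK$ and $\|\m\cdot\bal\|\leq K/P$.

Suppose that $R$ of them are linearly independent. They form the rows of an integer matrix $A$ with $A\bal=\bm k+O(K/P)$ for some $\bm k\in\Z^R$. By Cramer's rule $\bal=A^{-1}\bm k+O(K^R/P)$, and $A^{-1}\bm k$ has denominator $|\det A|\ll K^R$. For large $C_2$ this puts $\bal$ in $\mathfrak M(Q)$, a contradiction.

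Hence all these vectors are orthogonal to some $\ba\in\Z^R\setminus\{\bm0\}$, and~\eqref{eq.star} holds with $\bbe=\bal$. Therefore $S(\bal)\ll P^\varepsilon B^{-2\CC}$. This suffices, since $Q\asymp B^{\eta R}$ and $\eta R<dR<\CC$.
\end{proof}

From now on take $Q=P_0^{1/(2R+4)}$ and $\delta_0=(1-\kappa)/2$. Since $P$ is a fixed power of $Q$, the two lemmas give
\begin{equation}\label{eq.minor}
P^R\int_{\mathfrak m(Q)}|S(\bal)|\,d\bal\ll P^\varepsilon Q^{-(1-\kappa)}\ll Q^{-\delta_0}.
\end{equation}

\subsection{The major arcs}
Write $n=n_1+n_2$ and
\[
S_{\ba,q}=q^{-n}\sum_{\z\bmod q}e\bigl(\ba\cdot\F(\z)/q\bigr),\qquad S_\infty(\bga)=\int_{\mathcal B_1\times\mathcal B_2}e\bigl(\bga\cdot\F(\z)\bigr)\,d\z.
\]

\begin{lemma}\label{lem.major}
For $q\leq P_0$ we have
\[
S(\ba/q+\bga/P)=S_{\ba,q}S_\infty(\bga)+O\bigl(q(1+|\bga|)/P_0\bigr).
\]
\end{lemma}

\begin{proof}
The summand is $e(\ba\cdot\F(\x,\y)/q)\,\psi(\x,\y)$, where $\psi(\x,\y)=e(\bga\cdot\F(\x/P_1,\y/P_2))$. Tile $\R^n$ by half-open cubes of side $q$. On a cube contained in $P_1\mathcal B_1\times P_2\mathcal B_2$ the function $\psi$ varies by $O(q|\bga|/P_0)$. The sum over such a cube is therefore $S_{\ba,q}$ times the integral of $\psi$ over it, with an error $O(q^{n+1}|\bga|/P_0)$. The cubes that meet the boundary have total volume $O(P_1^{n_1}P_2^{n_2}q/P_0)$. Summing over the cubes proves the lemma.
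\end{proof}

For $t\geq1$ put
\[
J(t)=\Bigl(\sum_{q\leq t}\ \sum_{\substack{\ba\bmod q\\\gcd(\ba,q)=1}}S_{\ba,q}\Bigr)\Bigl(\int_{|\bga|\leq t}S_\infty(\bga)\,d\bga\Bigr).
\]
The limits of the two factors, once shown to exist, are the singular series $\mathfrak S$ and the singular integral $\mathfrak I$. Let $J^+(t)$ be the same expression formed with $|S_{\ba,q}|$ and $|S_\infty(\bga)|$.

We may assume that $P_0$ is large. For $t\in\{Q,2Q\}$ the set $\mathfrak M(t)$ is then a union of $O(Q^{R+1})$ cubes of side $2t/P$, one for each reduced fraction. They are disjoint, because their centres are at least $t^{-2}$ apart. On them the error in Lemma~\ref{lem.major} is $O(Q^2/P_0)$. As $Q^{2R+3}/P_0=Q^{-1}$, we obtain
\begin{equation}\label{eq.major}
P^R\int_{\mathfrak M(t)}S=J(t)+O(Q^{-1}),\qquad P^R\int_{\mathfrak M(t)}|S|=J^+(t)+O(Q^{-1}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm.tech}}
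By~\eqref{eq.minor} and~\eqref{eq.major}, the quantity~\eqref{eq.orth} equals $J(Q)+O(Q^{-\delta_0})$. If $\mathcal B_1\times\mathcal B_2$ has volume zero then $J=0$ and we are done, so assume that the volume is positive. Since $\mathfrak M(2Q)\setminus\mathfrak M(Q)\subset\mathfrak m(Q)$, the same two estimates give
\[
J^+(2Q)-J^+(Q)\ll Q^{-\delta_0}.
\]
The function $J^+$ does not depend on $P_1$ or $P_2$, and every large $Q$ arises from some $P_0$. So we may sum this bound over $Q,2Q,4Q,\dots$ to get $J^+(\infty)-J^+(Q)\ll Q^{-\delta_0}$. Both factors of $J^+(t)$ are positive and non-decreasing. Hence $\mathfrak S$ and $\mathfrak I$ converge absolutely, and
\[
|\mathfrak S\mathfrak I-J(Q)|\leq J^+(\infty)-J^+(Q)\ll Q^{-\delta_0}.
\]
This proves~\eqref{eq.asymp} with $\sigma=\mathfrak S\mathfrak I$ and $\delta=\delta_0/(2R+4)$.

Positivity follows in the usual way. The inner sum in $\mathfrak S$ is multiplicative in $q$, so $\mathfrak S$ is the absolutely convergent product of the densities
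\[
\lim_{k\to\infty}p^{-k(n-R)}\#\{\z\bmod p^k:\F(\z)\equiv\bm0\bmod p^k\}.
\]
By Hensel's lemma, a non-singular $p$-adic zero makes the density at $p$ positive. Next, $S_\infty$ is the Fourier transform of the image under $\F$ of Lebesgue measure on $\mathcal B_1\times\mathcal B_2$. Since $S_\infty$ is integrable, this image has a continuous density, with value $\mathfrak I$ at the origin. Thus
\[
\mathfrak I=\lim_{t\to0^+}(2t)^{-R}\meas\{\z\in\mathcal B_1\times\mathcal B_2:|\F(\z)|\leq t\}.
\]
By the implicit function theorem, a non-singular zero inside the box makes this limit positive.\qed

\section{Systems of bilinear forms}

If a matrix $L$ has rank $r$, then some $r$ coordinates of a vector in its kernel are determined by the others. Hence for $B\geq1$,
\begin{equation}\label{eq.kernel}
\Pr_{|\y|\leq B}(L\y=\bm0)+\Pr_{|\x|\leq B}(L^T\x=\bm0)\leq2B^{-\rank L}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.11}]
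Let $\rho$ be the least rank of $A_\ba$ for $\ba\in\Z^R\setminus\{\bm0\}$. By~\eqref{eq.kernel}, the bound~\eqref{eq.hyp} holds with $\xi=1$, $\omega=0$ and $\CC=\rho/2$. Here $2\eta=2\leq D=b+1$. So Theorem~\ref{thm.tech} applies as soon as $\rho>(2b+2)R$.

In case (a) this holds because $\rho\geq n_1-\sigma_\R^{(1)}$. In case (b) it holds if $\rho=\min\{n_1,n_2\}$. Otherwise choose $\ba$ with $\rank A_\ba=\rho$, and say $a_R\neq0$. The form $\ba\cdot\F$ and its gradient vanish on $\PP(\ker A_\ba)\times\PP(\ker A_\ba^T)$, which is non-empty of dimension $n_1+n_2-2\rho-2$. By smoothness, $F_1,\dots,F_{R-1}$ have no common zero on this variety. They are linear forms in the Segre embedding, so its dimension is at most $R-2$. Hence $2\rho\geq n_1+n_2-R>(4b+4)R$.
\end{proof}

\section{Systems of forms of bidegree $(2,1)$}\label{sec.21}

Now $D=2b+u\geq3$. Put
\[
c=\min_{\ba\in\Z^R\setminus\{\bm0\}}\codim Z_\ba,\qquad g=\min\{c,n_2\}.
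\]

\begin{proposition}\label{prop.21}
In bidegree $(2,1)$ the expected asymptotic formula holds if
\[
g>4DR\qquad\text{and}\qquad\frac1c+\frac1g<\frac1{8R}.
\]
\end{proposition}

\begin{proof}
Take $\xi=g/c$, $\omega=0$ and $\CC=g/4$. The two assumptions say that $\CC>DR$ and $\CC>2(1+\xi)R$, which is~\eqref{eq.C}.

To verify~\eqref{eq.hyp}, fix $\ba\in\Z^R\setminus\{\bm0\}$ and let
\[
W_r=\{\h\in\C^{n_1}:\rank M_\ba(\h)\leq r\}\qquad(0\leq r<n_2).
\]
This set is defined by minors of degree $r+1$. We have $M_\ba(\h)\y=\nabla_{\x}(\ba\cdot\F)(\h,\y)$, so the fibre of $Z_\ba$ over each point of $W_r$ has dimension at least $n_2-r$. Hence $\dim Z_\ba\geq\dim W_r+n_2-r$, and so $\codim W_r\geq c-r$. We sort the vectors $\h$ by the rank of $M_\ba(\h)$, and apply Lemma~\ref{lem.count} and~\eqref{eq.kernel}. Since $\xi\leq1$, this gives
\[
\nu_\ba(B^\xi,B,1)\ll B^{-n_2}+\sum_{0\leq r<n_2}B^{-\xi(c-r)}B^{-r}\ll B^{-n_2}+B^{-\xi c}\ll B^{-4\CC},
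\]
uniformly in $\ba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.21}]
It is enough to show that
\begin{equation}\label{eq.enough}
n_2>4DR\qquad\text{and}\qquad c>8DR-1.
\end{equation}
Indeed, then $g>4DR\geq12R$, and the integer $c$ is at least $24R$. Since $\frac1{24}+\frac1{12}=\frac18$, Proposition~\ref{prop.21} applies.

In case (b), \eqref{eq.enough} is immediate from Lemma~\ref{lem.smooth}. In case (a), note first that $n_2$ quadrics in $\PP^{n_1-1}$ meet in dimension at least $n_1-1-n_2$. Hence $n_2\geq n_1-s_\R^{(1)}>4DR$. Next fix $\ba\neq\bm0$ and let $k=\dim\VV(H_\ba(\y)\x)$, so that $k\leq2s_\R^{(2)}-1$. This variety projects onto the zero set of $\det H_\ba(\y)$ in $\PP^{n_2-1}$, whence $k\geq n_2-2$. The part of $Z_\ba$ with $\x\neq\bm0$ has dimension $k+2$, and the part with $\x=\bm0$ has dimension $n_2\leq k+2$. Therefore
\[
c\geq n_1+n_2-2s_\R^{(2)}-1>8DR-1.\qedhere
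\]
\end{proof}

\section{Systems of forms of arbitrary bidegree}

\begin{proof}[Proof of Theorem~\ref{thm.all}]
Put $g=\min\{n_1,n_2\}-R+1$ and fix $\ba\in\Z^R\setminus\{\bm0\}$. Let $W$ be the cone of complex solutions $(\h,\y)$ of $M_\ba(\h)\y=\bm0$. Consider the linear map $(\x,\y)\mapsto(\h,\y)$ that sets every $\x^{(i)}$ equal to $\x$ and every $\y^{(j)}$ equal to $\y$. It turns $M_\ba(\h)\y$ into $(d_1-1)!\,d_2!\,\nabla_{\x}(\ba\cdot\F)$. The preimage of $W$ is thus $Z_\ba\cup\{\y=\bm0\}$, which has codimension at least $g$ by Lemma~\ref{lem.smooth}. Every component of $W$ meets the image of the map, at the origin. So the affine dimension theorem~\cite[I.7.1]{Har} gives $\codim W\geq g$.

Exchanging $\x$ and $\y$ gives the same bound for the equations $M_\ba(\h)^T\x=\bm0$. By Lemma~\ref{lem.count} we have $\nu_\ba(B,B,1)\ll B^{-g}$, uniformly in $\ba$. Theorem~\ref{thm.tech} now applies with $\xi=1$, $\omega=0$ and $\CC=2^{1-d}g$.
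\end{proof}

\end{document}
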